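\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\title{A Short Proof of the F.B.I. Characterization of Denjoy-Carleman Regularity on Maximally Real Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Cl}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cm}{\Cl^\M}
\newcommand{\Ci}{\Cl^\infty}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\del}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bv}{\mathrm{b}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
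\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of da Silva and Braun Rodrigues that describes Denjoy-Carleman regularity on a smooth maximally real submanifold of $\C^m$, locally and microlocally, by almost analytic extensions and by the decay of the Fourier-Bros-Iagolnitzer transform. The extensions come from truncating the inversion integral, and the derivative estimates from Cauchy's inequalities. The proof works for every regular sequence, so the moderate growth hypothesis can be dropped.
\end{abstract}

\section{Introduction}

The regularity of a function on $\R^m$ can be measured by how nearly holomorphic its extensions to $\C^m$ can be made. Let $\M=(M_k)$ be a regular sequence (Definition \ref{def:regular}) and put $m_k=M_k/k!$. By a theorem of Dyn'kin \cite{Dy}, the local estimates $|\del^\alpha u|\le C^{|\alpha|+1}M_{|\alpha|}$ hold exactly when $u$ has local extensions $F$ with
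\[
|\bar\del F(x+iy)|\le C^{k+1}m_k|y|^k,\qquad k\in\Z_+.
\]

Now replace $\R^m$ by a smooth maximally real submanifold $\Sigma\subset\C^m$ through the origin, and the partial derivatives by the vector fields $X_1,\dots,X_m$ dual to $\dd z_1|_\Sigma,\dots,\dd z_m|_\Sigma$. In suitable holomorphic coordinates one has on $\Sigma$ the Fourier-Bros-Iagolnitzer (F.B.I.) transform $\FF$ of Baouendi, Chang and Treves \cite{BCT}. For $\M$ of moderate growth, da Silva and Braun Rodrigues \cite{SB} showed that three properties of a distribution $u$ near the origin are equivalent:
\begin{enumerate}
\item $u$ is smooth and $|X^\alpha u|\le C^{|\alpha|+1}M_{|\alpha|}$ for all $\alpha$;
\item $u$ has a smooth extension $F$ with $|\bar\del F(z)|\le C^{k+1}m_k\dist(z,\Sigma)^k$ for all $k$;
\item $|\FF[\chi u](z,\zeta)|\le C^{k+1}M_k|\zeta|^{-k}$ for all $k$ on the real structure bundle of $\Sigma$, where $\chi$ is a cutoff.
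\end{enumerate}
They also proved the microlocal form, in which decay on a cone corresponds to a decomposition of $u$ into boundary values of almost analytic functions. The local theorem for Gevrey classes is in \cite{Br}. For $\Sigma=\R^m$ the microlocal theory is due to F\"urd\"os \cite{Fu}; see also \cite{FNRS}.

We prove both the local and the microlocal statement (Theorems \ref{thm:local} and \ref{thm:micro}) for all regular sequences. The main observation is the following. If the inversion integral is cut into shells of frequency about $\ell=1,2,\dots$, then property 3 expresses $u$ as a sum of holomorphic functions $g_\ell$ with
\[
|g_\ell(z)|\le C^{k+1}M_k\,\ell^{-k}e^{C\ell\dist(z,\Sigma)},\qquad k\in\Z_+.
\]
Any such sum has property 1 by Cauchy's inequalities. It has property 2 because each $g_\ell$ can be cut off at a suitable distance from $\Sigma$. The implications towards property 3 all follow from one integration by parts.

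Three parts of the proof in \cite{SB} are thereby avoided. Dyn'kin's construction is not needed. Neither are the multi-index expansions of derivatives of the Gaussian, whose estimation uses moderate growth. Finally, we write the inversion formula as an absolutely convergent pairing with test functions, so that boundary values are identified by dominated convergence.

Several ingredients are borrowed. Building almost analytic extensions by truncating a Fourier integral is an idea of Mather \cite{Ma}, used for non-quasianalytic classes on Euclidean space in \cite{PV} and \cite[\S2.3]{HLSZ}. The inversion formula, with the Gaussian computation behind it, is a form of the one in \cite[Lemma IX.4.1]{Tr} and \cite{Br}; we include a full proof. Its splitting into cones is classical and is also used in \cite{SB}. The integration by parts is the usual one in the theory of boundary values \cite[\S3.1]{Ho}.

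Section \ref{sec:classes} collects what we need about regular sequences. As a complement, it also gives a brief proof of the theorem of \cite{SB} on approximate solutions. Section \ref{sec:vectors} treats sums of holomorphic functions as above and then proves the two characterizations.

\section{Denjoy-Carleman classes}\label{sec:classes}

The letter $C$ denotes positive constants that may change from line to line and never depend on $k$ or $\ell$. We write $B_r$ for the open ball of radius $r$ about $0$ in $\R^m$. We fix $\theta\in\Ci_c(B_1)$ with $0\le\theta\le1$ and $\theta=1$ on $B_{1/2}$.

\subsection{Definitions and elementary estimates}

\begin{defn}\label{def:regular}
Let $\M=(M_k)_{k\ge0}$ be a positive sequence. Put $m_k=M_k/k!$, $\mu_0=1$, and $\mu_k=m_k/m_{k-1}$ for $k\ge1$. We call $\M$ \emph{regular} if $m_0=m_1=1$, the sequence $\mu_k$ is non-decreasing, $\mu_k\le C^k$, and $m_k^{1/k}\to\infty$. It has \emph{moderate growth} if $M_{j+k}\le C^{j+k+1}M_jM_k$ for all $j,k$.
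\end{defn}

\begin{defn}
Given commuting smooth complex vector fields $X=(X_1,\dots,X_m)$ on an open set $U$, the space $\Cm(U;X)$ consists of the $u\in\Ci(U)$ that satisfy, on each compact subset, an estimate $|X^\alpha u|\le C^{|\alpha|+1}M_{|\alpha|}$ for all $\alpha\in\Z_+^m$.
\end{defn}

From now on $\M$ is regular. Then $m_k$ is non-decreasing, and for $k,p\in\Z_+$ and $t,\lambda>0$,
\begin{equation}\label{eq:elem}
k!\le M_k,\qquad M_{k+p}\le C_p^{k+1}M_k,\qquad t^ke^{-\lambda t}\le k!\,\lambda^{-k}.
\end{equation}

\begin{rmk}\label{rmk:absorb}
Consider the functions of $\lambda$ that, for some $C$, are bounded by $C^{k+1}M_k\lambda^{-k}$ for all $k$. By \eqref{eq:elem}, they include $e^{-c\lambda}$ for $c>0$, and they are stable under multiplication by a fixed power of $1+\lambda$.
\end{rmk}

\begin{lemma}\label{lem:least}
If $\mu_n\rho\le1\le2\mu_{n+1}\rho$, then $m_n\rho^n\le m_k(2\rho)^k$ for every $k\in\Z_+$.
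\end{lemma}

\begin{proof}
For $k\le n$ we have $m_n\le m_k\mu_n^{n-k}\le m_k\rho^{k-n}$. For $k>n$ we have $m_k\ge m_n\mu_{n+1}^{k-n}\ge m_n(2\rho)^{n-k}$.
\end{proof}

\subsection{Approximate solutions}

The next result is \cite[Theorem 2.7]{SB}. Section \ref{sec:vectors} does not use it. We include it because it follows quickly from Lemma \ref{lem:least} and Borel's classical method of summing a formal series.

\begin{thm}
Let $U\subset\R^d$ be open, $f\in\Cm(U;X)$, $V\Subset U$ and $q\in\Z_+$. There is a continuous function $F(x,v)$ on $V\times\R^m$, smooth for $v\ne0$, such that $F(\cdot,0)=f$ and
\[
|(\del_{v_j}-X_j)F|\le C^{k+1}m_k|v|^k,\qquad k\in\Z_+,\quad 1\le j\le m,\quad v\ne0.
\]
Moreover, $X^\gamma F$ is smooth in $v\in\R^m$ for $|\gamma|\le q$, and for all $\gamma$ if $\M$ has moderate growth.
\end{thm}

\begin{proof}
Put $P_n=(v\cdot X)^nf/n!$, so that $\del_{v_j}P_{n+1}=X_jP_n$. By \eqref{eq:elem} there is $R\ge2$ such that $\mu_n\le R^n$ and $|X^\gamma P_n|\le C_\gamma m_n(R|v|)^n$ on $V\times\C^m$ for $|\gamma|\le q+1$. Under moderate growth one $R$ serves for all $\gamma$. Set
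\[
A=2R^2,\qquad \theta_n(v)=\theta(A\mu_nv),\qquad F=\sum_{n\ge0}\theta_nP_n.
\]
Since $\mu_n\to\infty$, the sum is locally finite for $v\neq0$. For $n\ge p$, Cauchy's inequalities on $|v|\le2/(A\mu_n)$ bound the $v$-derivatives of order $p$ of $\theta_nX^\gamma P_n$ by $C_{\gamma,p}2^{-n}m_n\mu_n^{p-n}\le C_{\gamma,p}2^{-n}m_p$. This gives the stated regularity. Finally,
\[
(\del_{v_j}-X_j)F=\sum_{n\ge0}\big[(\del_{v_j}\theta_n)P_n+(\theta_{n+1}-\theta_n)X_jP_n\big].
\]
With $\rho=A|v|$, the $n$-th term is at most $C2^{-n}m_n\rho^n$ in modulus, and it vanishes unless $\mu_n\rho\le1\le2\mu_{n+1}\rho$. Apply Lemma \ref{lem:least} and sum over $n$.
\end{proof}

\section{Denjoy-Carleman vectors on maximally real submanifolds}\label{sec:vectors}

After a local biholomorphism, a smooth maximally real submanifold through the origin takes the form
\[
\Sigma=Z(U),\qquad Z(x)=x+i\varphi(x),\qquad \varphi(x)=O(|x|^3).
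\]
Here $U\subset\R^m$ is a neighborhood of $0$, and $\varphi:U\to\R^m$ is smooth with Lipschitz constant less than $1$. (A linear map removes the linear part of $\varphi$, and $z\mapsto z-iQ(z)$ removes its quadratic part $Q$.) Points near $0$ are written uniquely as $Z(x)+iv$ with $x,v\in\R^m$, and
\[
|v|/2\le\dist(Z(x)+iv,\Sigma)\le|v|.
\]

We identify $\Sigma$ with $U$. The pairing of distributions with test functions extends $\br{u,\psi}=\int u\psi\,\dd Z$, where $\dd Z=\det Z_x\,\dd x$. The commuting vector fields $X_j$ are defined by $X_jZ_k=\delta_{jk}$. Thus $X^\alpha(H\circ Z)=(\del^\alpha H)\circ Z$ for holomorphic $H$. Also $\int X_jg\,\dd Z=0$ for $g\in\Cl^1_c$, because $X_jg\,\dd Z=\pm\dd\big(g\bigwedge_{k\ne j}\dd Z_k\big)$.

The \emph{real structure bundle} of $\Sigma$ is the set of pairs $(Z(y),\zeta)$ with
\begin{equation}\label{eq:zeta}
\zeta={}^{\mathrm t}Z_x(y)^{-1}\xi,\qquad y\in U,\quad \xi\in\R^m.
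\end{equation}
Whenever $y$, $\xi$ and $\zeta$ occur together, they are related by \eqref{eq:zeta} and $\xi\neq0$.

\subsection{Almost analytic extension of a series}

Put $\OO_r=\{Z(x)+iv: x,v\in B_r\}$. The ball of radius $\rho/2$ about $Z(x)+iv$ consists of points $Z(x')+iv'$ with $|x'-x|,|v'-v|\le\rho$. For holomorphic $g$, Cauchy's inequalities therefore give
\begin{equation}\label{eq:cauchy}
|\del^\alpha g(Z(x)+iv)|\le\alpha!\,(2\sqrt m/\rho)^{|\alpha|}\sup_{|x'-x|,\,|v'-v|\le\rho}|g(Z(x')+iv')|.
\end{equation}

\begin{prop}\label{prop:series}
Let $0<r\le1$ with $B_{2r}\subset U$. Let $g_1,g_2,\dots$ be holomorphic in $\OO_{2r}$, and suppose that for some $A\ge1$,
\begin{equation}\label{eq:g}
|g_\ell(Z(x)+iv)|\le A^{k+1}M_k\,\ell^{-k}e^{2\ell|v|},\qquad k\in\Z_+,\quad\ell\ge1.
\end{equation}
Then $u=\sum_\ell g_\ell\circ Z$ belongs to $\Cm(B_r;X)$. Moreover, $u=F\circ Z$ on $B_r$ for a bounded $F\in\Ci(\OO_r)$ with
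\[
|\bar\del F(Z(x)+iv)|\le C^{k+1}m_k|v|^k,\qquad k\in\Z_+.
\]
\end{prop}

\begin{proof}
By Remark \ref{rmk:absorb} we may enlarge $A$ and assume that \eqref{eq:g} holds with an extra factor $\ell^{-3}$ on the right.

Let $|\alpha|=k\ge1$. From \eqref{eq:cauchy} with $\rho=rk/(k+\ell)$ we get, on $B_r$ and for every $j$,
\[
|X^\alpha(g_\ell\circ Z)|\le C^k(k+\ell)^kA^{j+1}M_j\,\ell^{-j-3}.
\]
Take $j=k$ if $\ell\ge k$, and $j=0$ if $\ell<k$. Since $k^k\le e^kM_k$, the right side is at most $C^{k+1}M_k\ell^{-3}$ in both cases. Summing over $\ell$ gives $u\in\Cm(B_r;X)$.

Put $D=e^4A$. For $\ell\ge D$ let $n=n(\ell)\ge1$ be the largest integer with $Dn\mu_n\le\ell$. Since $M_k/M_{k-1}=k\mu_k$ increases with $k$,
\[
h_\ell:=M_n(D/\ell)^n=\min_kM_k(D/\ell)^k.
\]
In particular $h_\ell$ decreases faster than any power of $\ell$. For $z=Z(x)+iv$ define
\[
F(z)=\sum_{\ell<D}g_\ell(z)+\sum_{\ell\ge D}\theta\Big(\frac{\ell v}{n(\ell)}\Big)g_\ell(z).
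\]
Taking $k=n$ in \eqref{eq:g}, we find $|g_\ell|\le A\ell^{-3}h_\ell$ where $|v|\le2n/\ell$. By \eqref{eq:cauchy} with $\rho=r/\ell$, the derivatives of order $p$ of the $\ell$-th term are $O(\ell^{p-3}h_\ell)$ on $\OO_r$. So $F$ is smooth and bounded, and $F\circ Z=u$.

The $\bar\del$ of the $\ell$-th term is $O(\ell^{-2}h_\ell)$, and it vanishes unless $\ell\ge D$ and $|v|\ge n/(2\ell)$. By the choice of $n$, Lemma \ref{lem:least} applies with $\rho=Dn/\ell$. For such $v$ we obtain
\[
h_\ell\le m_n(Dn/\ell)^n\le m_k(2Dn/\ell)^k\le m_k(4D|v|)^k,\qquad k\in\Z_+.
\]
Summing over $\ell$ finishes the proof.
\end{proof}

\subsection{The local and microlocal characterizations}

Write $\br z^2=z\cdot z$. For $|\Im\zeta|<|\Re\zeta|$ let $\br\zeta$ be the principal square root of $\zeta\cdot\zeta$, and put
\[
E(z,\zeta)=e^{i\zeta\cdot z-\br\zeta\br z^2},\qquad \Delta(z,\zeta)=1+i\,z\cdot\zeta/\br\zeta.
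\]
The function $\Delta(z,\cdot)$ is the Jacobian of $\zeta\mapsto\zeta+i\br\zeta z$. The \emph{F.B.I. transform} of $u\in\mathcal E'(U)$ is
\[
\FF[u](z,\zeta)=\big\langle u,\,(E\Delta)(z-Z(\cdot),\zeta)\big\rangle.
\]
We take $U$ so small that, for some $0<\kappa<1$ and $\kappa'>0$,
\begin{equation}\label{eq:well}
|\Im\zeta|<\kappa|\Re\zeta|,\qquad |E(Z(y)-Z(x),\zeta)|\le e^{-\kappa'|\zeta||x-y|^2},\qquad x,y\in U.
\end{equation}
This is possible by \eqref{eq:E} below. Both \eqref{eq:well} and $\varphi=O(|x|^3)$ are contained in the standing assumption of \cite{SB} that $\Sigma$ is well positioned. Indeed, at $y=0$ that assumption gives $|\varphi(x)|\le\lambda|x|^2$ near $0$, for every $\lambda>0$.

\begin{defn}
A \emph{cutoff} is a function $\chi\in\Ci_c(U)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. We say that $u\in\mathcal D'(U)$ has \emph{$\M$-decay} on a cone $\Cl\subset\R^m\setminus\{0\}$ if for every cutoff $\chi$ there are a neighborhood $V$ of $0$ and $C>0$ such that
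\begin{equation}\label{eq:decay}
|\FF[\chi u](Z(y),\zeta)|\le\frac{C^{k+1}M_k}{|\zeta|^k},\qquad k\in\Z_+,\quad y\in V,\quad\xi\in\Cl.
\end{equation}
\end{defn}

\begin{thm}\label{thm:local}
For every regular sequence $\M$ and every $u\in\mathcal D'(U)$, these conditions are equivalent:
\begin{enumerate}
\item $u\in\Cm(V;X)$ for some neighborhood $V$ of $0$.
\item On some neighborhood $\OO\subset\C^m$ of $0$ there is a smooth function $F$, equal to $u$ on $\OO\cap\Sigma$, with $|\bar\del F(z)|\le C^{k+1}m_k\dist(z,\Sigma)^k$ for all $k\in\Z_+$.
\item $u$ has $\M$-decay on $\R^m\setminus\{0\}$.
\end{enumerate}
\end{thm}

This is \cite[Theorem 4.5]{SB} without moderate growth. The third condition is printed there with $C^km_k$ in place of the $C^{k+1}M_k$ of \cite[Theorem 4.7]{SB}. That is a misprint: for $\Sigma=\R^m$ and $M_k=k!^2$ it would force $u$ to be analytic.

For an open cone $\Gamma\subset\R^m\setminus\{0\}$, let $\mathcal W_\delta(V,\Gamma)=\{Z(x)+iv:x\in V,\ v\in\Gamma,\ |v|<\delta\}$. A $\Cl^1$ function $f$ on this wedge is \emph{$\M$-almost analytic of slow growth} if, for some $N$ and all $k$,
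\[
|f(Z(x)+iv)|\le C|v|^{-N},\qquad|\bar\del f(Z(x)+iv)|\le C^{k+1}m_k|v|^k.
\]
Its boundary value $\bv_\Gamma(f)$ is the limit in $\mathcal D'(V)$ of $f(Z(\cdot)+it\omega)$ as $t\to0^+$, for a fixed unit vector $\omega\in\Gamma$.

\begin{defn}
Let $\xi_0\in\R^m\setminus\{0\}$. One writes $(0,\xi_0)\notin\WF_\M(u;X)$ if, on a neighborhood $V$ of $0$, $u$ is a finite sum $\sum_j\bv_{\Gamma_j}(f_j)$, where $\xi_0\cdot\Gamma_j<0$ and $f_j$ is $\M$-almost analytic of slow growth on a wedge $\mathcal W_\delta(V,\Gamma_j)$.
\end{defn}

The microlocal statement is \cite[Theorem 4.7]{SB}.

\begin{thm}\label{thm:micro}
For every regular sequence $\M$, every $u\in\mathcal D'(U)$ and every $\xi_0\neq0$, these conditions are equivalent:
\begin{enumerate}
\item $(0,\xi_0)\notin\WF_\M(u;X)$.
\item $u$ has $\M$-decay on some open convex cone containing $\xi_0$.
\end{enumerate}
\end{thm}

The proofs need a reduction, an integration by parts and two lemmas.

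\medskip\noindent\textbf{Reduction.}
If $\chi_1,\chi_2$ are cutoffs, then $(\chi_1-\chi_2)u$ has finite order and vanishes near $0$. By \eqref{eq:well}, its transform is $O(e^{-c|\xi|})$ for $y$ near $0$. So \eqref{eq:decay} holds for all cutoffs once it holds for one, and every condition in the two theorems depends only on the germs of $\Sigma$ and $u$ at $0$.

We may therefore replace $\varphi$ by $\theta(x/\rho)\varphi(x)$ with $\rho$ small. Since $\varphi=O(|x|^3)$, we then have $\varphi\in\Ci_c(\R^m)$, with first and second derivatives bounded by an $\epsilon$ as small as we wish. Both $\zeta-\xi$ and $\br\zeta-|\xi|$ are $O(\epsilon)|\xi|$. For $x,y,v\in\R^m$ and $z=Z(x)+iv-Z(y)$, Taylor's formula gives
\begin{align*}
\zeta\cdot(Z(x)-Z(y))&=\xi\cdot(x-y)+O(\epsilon)|\xi||x-y|^2,\\
\Re\big(\br\zeta\br z^2\big)&=|\xi|\big(|x-y|^2-|v|^2\big)+O(\epsilon)|\xi|\big(|x-y|^2+|v|^2\big).
\end{align*}
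For small $\epsilon$ it follows that
\begin{equation}\label{eq:E}
|E(\pm z,\zeta)|\le\exp\big(\mp v\cdot\Re\zeta+2|\xi||v|^2-\tfrac12|\xi||x-y|^2\big).
\end{equation}
In particular, for $a>0$,
\begin{equation}\label{eq:Econe}
|E(\pm z,\zeta)|\le e^{-a|v||\xi|-|\xi||x-y|^2/2}\qquad\text{if }\pm v\cdot\Re\zeta\ge2a|v||\xi|\text{ and }|v|\le a/2.
\end{equation}
When $v$ has the direction of $\pm\xi$, the first condition holds with $a=1/4$.

\medskip\noindent\textbf{Integration by parts.}
Fix a unit vector $\omega\in\R^m$ and let $L=\del_t-i\omega\cdot X$. This vector field annihilates $Z(x)+it\omega$. Hence, for $\Cl^1$ functions $f$,
\begin{equation}\label{eq:chain}
\big|L[f(Z(x)+it\omega)]\big|\le C|\bar\del f(Z(x)+it\omega)|.
\end{equation}
For smooth $\psi(x)$ put
\begin{equation}\label{eq:taylor}
T_k\psi=\sum_{j\le k}\frac{t^j}{j!}(i\omega\cdot X)^j\psi,\qquad\text{so that}\qquad LT_k\psi=-\frac{t^k}{k!}(i\omega\cdot X)^{k+1}\psi.
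\end{equation}
Let $H$ be entire and $H_t(x)=H(Z(x)+it\omega)$. Let $g(x,t)$ be $\Cl^1$ with compact support in $\R^m\times[0,\delta]$. Then $\del_t\int gH_t\,\dd Z=\int(Lg)H_t\,\dd Z$, and so
\begin{equation}\label{eq:stokes}
\int g(\cdot,0)H_0\,\dd Z=\int g(\cdot,\delta)H_\delta\,\dd Z-\int_0^\delta\!\!\int(Lg)H_t\,\dd Z\,\dd t.
\end{equation}
Taking $g=T_k\psi$ with $\psi\in\Ci_c$ and using \eqref{eq:elem}, we get, for $\lambda>0$,
\begin{equation}\label{eq:rapid}
\Big|\int\psi H_0\,\dd Z\Big|\le \frac{C_{\psi,\delta,k}\,K}{(1+\lambda)^{k}}\qquad\text{if }|H_t|\le Ke^{-\lambda t}\text{ on }\operatorname{supp}\psi\text{ for }0\le t\le\delta.
\end{equation}

\begin{lemma}\label{lem:decay}
Let $\chi\in\Ci_c(V)$ equal $1$ on $B_{2r}$, and let $0<\delta\le a/2$. Suppose that $f\in\Cl^1(V\times(0,2\delta))$ satisfies
\[
|f|\le Kt^{-N},\qquad|Lf|\le Kt^k,\qquad f(\cdot,t)\to u\ \text{ in }\mathcal D'(V)\text{ as }t\to0^+.
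\]
Then $|\FF[\chi u](Z(y),\zeta)|\le KC^{k+1}k!\,|\xi|^{-k}$ whenever $|y|<r$ and $\omega\cdot\Re\zeta\le-2a|\xi|$. The constant $C$ does not depend on $f$, $K$, $k$ or $\omega$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:stokes} to $H(z)=(E\Delta)(Z(y)-z,\zeta)$ and $g=f(x,t+s)\,T_N\chi$, where $0<s<\delta$. By \eqref{eq:Econe}, $|H_t|\le Ce^{-at|\xi|-|\xi||x-y|^2/2}$ on the support of $\chi$. By \eqref{eq:taylor}, the term $f(x,t+s)\,LT_N\chi$ of $Lg$ is bounded by $CK$ and vanishes for $|x|<2r$. The other term is bounded by $CK(t+s)^k$. Letting $s\to0$ gives
\[
|\FF[\chi u](Z(y),\zeta)|\le CK\Big(e^{-a\delta|\xi|}+e^{-r^2|\xi|/2}+\int_0^\delta t^ke^{-at|\xi|}\,\dd t\Big).
\]
Now use the last inequality in \eqref{eq:elem}.
\end{proof}

Two bounds control the integrals in the inversion formula. First, \eqref{eq:E} and \eqref{eq:cauchy} with $\rho=(1+|\xi|)^{-1}$ give
\begin{equation}\label{eq:kernel}
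\big|X_x^\alpha(E\Delta)(Z(y)-Z(x),\zeta)\big|\le C_\alpha(1+|y|)(1+|\xi|)^{|\alpha|},\qquad x\in B_{1/8},\quad y\in\R^m.
\end{equation}
Second, let $\sigma(y)=\dist(y,B_{1/8})$ and
\[
\dd\nu=|\xi|^{m/2}(1+|y|)\,e^{-|\xi|\sigma(y)^2/4}\,\dd y\,\dd\xi.
\]
The integral of this density in $y$ is $O(|\xi|^{-1/2}+|\xi|^{m/2})$. Therefore
\begin{equation}\label{eq:nu}
\nu\{|\xi|\le\ell\}\le C\ell^{3m/2},\qquad\ell\ge1.
\end{equation}

\begin{lemma}\label{lem:inversion}
For $u\in\mathcal E'(B_{1/8})$ and $\psi\in\Ci_c(B_{1/8})$, put
\[
\Phi(y,\xi)=(2\pi^3)^{-m/2}\br\zeta^{m/2}\FF[u](Z(y),\zeta),\qquad\tilde\psi(y,\xi)=\int\psi(x)E(Z(x)-Z(y),\zeta)\,\dd Z(x).
\]
Then $\br{u,\psi}=\iint_{\R^m\times\R^m}\Phi\tilde\psi\,\dd y\,\dd\xi$, and the integral converges absolutely.
\end{lemma}

\begin{proof}
Fix $x'\in B_{1/8}$, and put $z'=Z(x')$ and $\eta=\zeta+\frac i2\br\zeta(z-z')$. For $|z-z'|\le1/2$ we have $|\eta-\xi|\le|\xi|/3$, and hence $\Re\br\eta^2\ge\frac29|\xi|^2$.

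For $\tau\ge0$, define $\tilde\psi_\tau$ like $\tilde\psi$, with the additional factor $e^{-\tau\br\eta^2}$ at $z=Z(x)$ in the integrand. This factor is entire in $z$ and has modulus at most $1$ for $|z-z'|\le1/2$. So \eqref{eq:Econe} and \eqref{eq:rapid}, with $\omega=\xi/|\xi|$, $a=1/4$ and $\delta=1/8$, give
\[
|\tilde\psi_\tau(y,\xi)|\le C_{\psi,k}(1+|\xi|)^{-k}e^{-|\xi|\sigma(y)^2/2}\qquad\text{for all $k$, uniformly in }\tau\ge0.
\]
Consider
\[
J_\tau(x')=(2\pi^3)^{-m/2}\iint(E\Delta)(Z(y)-z',\zeta)\,\br\zeta^{m/2}\,\tilde\psi_\tau(y,\xi)\,\dd y\,\dd\xi.
\]
By \eqref{eq:kernel} and \eqref{eq:nu}, $J_\tau(x')\to J_0(x')$ as $\tau\to0$. By the same bounds, the integral $J_0$ converges absolutely and uniformly with all its $x'$-derivatives. We may thus apply $u$ under that integral, and it remains to show that $J_\tau(x')\to\psi(x')$.

Let $\tau>0$. Write $z=Z(x)$, $w=Z(y)$ and $b=(z+z')/2$. Then $\dd y\,\dd\xi=\dd w\,\dd\zeta$ and
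\[
\br{z-w}^2+\br{w-z'}^2=2\br{w-b}^2+\tfrac12\br{z-z'}^2.
\]
By Fubini's theorem, $J_\tau(x')=\int\psi I\,\dd Z$, where
\[
I=(2\pi^3)^{-m/2}\int_\Sigma\int e^{i\eta\cdot(z-z')-\tau\br\eta^2}\,e^{-2\br\zeta\br{w-b}^2}\Delta(w-z',\zeta)\br\zeta^{m/2}\,\dd\zeta\,\dd w
\]
and the inner integral is over the fiber \eqref{eq:zeta}. Deform this fiber linearly to $\R^m$. This is allowed because, along the deformation, the integrand is holomorphic in $\zeta\neq0$, bounded near $0$, and of Gaussian decay. The resulting double integral converges absolutely by \eqref{eq:nu}, so we may integrate in $w$ first. Since $\Sigma$ agrees with $\R^m$ outside a compact set and $\Delta$ is affine in $w$,
\[
\int_\Sigma e^{-2|\xi|\br{w-b}^2}\Delta(w-z',\xi)\,\dd w=\Big(\frac\pi{2|\xi|}\Big)^{m/2}\Delta\Big(\frac{z-z'}2,\xi\Big).
\]
The last factor is the Jacobian of $\xi\mapsto\eta$. Deforming the $\eta$-contour linearly to $\R^m$, we obtain
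\[
I=(2\pi)^{-m}\int_{\R^m}e^{i\eta\cdot(z-z')-\tau\br\eta^2}\,\dd\eta=(4\pi\tau)^{-m/2}e^{-\br{z-z'}^2/(4\tau)}.
\]
This is the approximate identity of Baouendi and Treves \cite{BT}. The substitution $x=x'+2\sqrt\tau s$ and dominated convergence give
\[
J_\tau(x')\longrightarrow\psi(x')\,\pi^{-m/2}\int_{\R^m}e^{-\br{Ps}^2}\det P\,\dd s=\psi(x'),\qquad P=Z_x(x').
\]
The last equality holds for real matrices $P$ near the identity, and hence for complex ones by analytic continuation.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:local} and \ref{thm:micro}]
\emph{Regularity implies decay.}
It suffices to treat one cutoff $\chi$ with small support. Under condition 1 of Theorem \ref{thm:local}, take $f=T_ku$. Under condition 2, take $f=F(Z(x)+it\omega)$. By \eqref{eq:taylor} and \eqref{eq:elem} in the first case, and by \eqref{eq:chain} in the second, Lemma \ref{lem:decay} applies for every $k$ and $\omega$, with $N=0$ and $K=C^{k+1}m_k$. Choosing $\omega=-\xi/|\xi|$ and $a=1/4$ gives condition 3.

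Under condition 1 of Theorem \ref{thm:micro}, write $u=\sum_j\bv_{\Gamma_j}(f_j)$, with the limits taken along unit vectors $\omega_j\in\Gamma_j$. For small $a>0$ the open convex cone
\[
\Cl=\{\xi:\omega_j\cdot\xi<-3a|\xi|\text{ for all }j\}
\]
contains $\xi_0$. Since $\dd\varphi(0)=0$, we have $|\zeta-\xi|\le a|\xi|$ for $y$ near $0$, and then $\omega_j\cdot\Re\zeta\le-2a|\xi|$ on $\Cl$. By \eqref{eq:chain}, Lemma \ref{lem:decay} applies to each $f_j(Z(x)+it\omega_j)$ with $K=C^{k+1}m_k$. This gives $\M$-decay on $\Cl$.

\medskip\noindent\emph{Decay implies regularity.}
Suppose that $u$ has $\M$-decay on $\Cl$, which is either $\R^m\setminus\{0\}$ or an open cone containing $\xi_0$, where $|\xi_0|=1$. Replace $u$ by $\chi u$, for a cutoff $\chi$ with small support in $B_{1/8}$, and let $\Phi$ be as in Lemma \ref{lem:inversion}. By \eqref{eq:kernel}, for some $N$,
\begin{equation}\label{eq:Phi}
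|\Phi(y,\xi)|\le C|\xi|^{m/2}(1+|y|)(1+|\xi|)^N.
\end{equation}

If $\xi\notin\Cl$ is a unit vector, then $v=\xi-\xi_0$ satisfies $v\cdot\xi>0>v\cdot\xi_0$. By compactness, we can partition the complement of $\Cl$ in $\R^m\setminus\{0\}$ into Borel cones $\Cl_1,\dots,\Cl_q$, and find $a>0$ and open convex cones $\Gamma_j$, such that
\[
\xi_0\cdot\Gamma_j<0,\qquad v\cdot\xi\ge3a|v||\xi|\quad\text{for }v\in\Gamma_j,\ \xi\in\Cl_j.
\]
If $\Cl=\R^m\setminus\{0\}$, take $q=0$ and $a=1$. Choose $r\le1/32$ so small that \eqref{eq:decay} and $|\zeta-\xi|\le a|\xi|$ hold for $|y|<4r$. Split the $(y,\xi)$-space into
\[
S_0=\{\xi\in\Cl\}\cup\{|y|\ge4r\},\qquad S_j=B_{4r}\times\Cl_j\quad(1\le j\le q).
\]
For $\psi\in\Ci_c(B_r)$, Lemma \ref{lem:inversion} gives $\br{u,\psi}=\sum_{j=0}^q\iint_{S_j}\Phi\tilde\psi\,\dd y\,\dd\xi$.

To treat $S_0$, put
\[
g_\ell(z)=\iint_{S_0\cap\{\ell-1\le|\xi|<\ell\}}E(z-Z(y),\zeta)\,\Phi(y,\xi)\,\dd y\,\dd\xi,\qquad z=Z(x)+iv\in\OO_{2r}.
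\]
By \eqref{eq:E}, $|E|\le e^{2|v||\xi|}e^{-|\xi|\sigma(y)^2/4}e^{-|\xi||x-y|^2/4}$. For $|y|\ge4r$ the last factor is at most $e^{-r^2|\xi|}$, and we use \eqref{eq:Phi}. For $|y|<4r$ we use \eqref{eq:decay}. In both cases, on $S_0$,
\[
|E\Phi|\,\dd y\,\dd\xi\le C^{k+1}M_k(1+|\xi|)^{-k}e^{2|v||\xi|}\,\dd\nu,\qquad k\in\Z_+.
\]
By \eqref{eq:nu} and Remark \ref{rmk:absorb}, the $g_\ell$ are holomorphic and satisfy \eqref{eq:g}. Proposition \ref{prop:series} shows that $u_0=\sum_\ell g_\ell\circ Z$ lies in $\Cm(B_r;X)$ and has a smooth, bounded, $\M$-almost analytic extension $F$. By Fubini's theorem, $\br{u_0,\psi}=\iint_{S_0}\Phi\tilde\psi\,\dd y\,\dd\xi$. When $q=0$ we get $u=u_0$ on $B_r$, which proves Theorem \ref{thm:local}.

For $1\le j\le q$, put
\[
f_j(z)=\iint_{S_j}E(z-Z(y),\zeta)\,\Phi(y,\xi)\,\dd y\,\dd\xi,\qquad z=Z(x)+iv\in\mathcal W_{a/2}(B_r,\Gamma_j).
\]
Here $|E|\le e^{-a|v||\xi|}$ by \eqref{eq:Econe}. Together with \eqref{eq:Phi}, this shows that $f_j$ is holomorphic and of slow growth. For a unit vector $\omega\in\Gamma_j$ and $0<s\le a/4$,
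\[
\int f_j(Z+is\omega)\,\psi\,\dd Z=\iint_{S_j}\Phi(y,\xi)\Big[\int\psi(x)E(Z(x)+is\omega-Z(y),\zeta)\,\dd Z(x)\Big]\dd y\,\dd\xi.
\]
By \eqref{eq:rapid} with $\delta=a/4$ and $\lambda=a|\xi|$, the bracket decreases faster than any power of $|\xi|$, uniformly in $s$ and $y$. It tends to $\tilde\psi$ as $s\to0$. By dominated convergence, $\br{\bv_{\Gamma_j}(f_j),\psi}=\iint_{S_j}\Phi\tilde\psi\,\dd y\,\dd\xi$. With $\Gamma_0=\{v:v\cdot\xi_0<0\}$ we conclude that
\[
u=\bv_{\Gamma_0}(F)+\sum_{j=1}^q\bv_{\Gamma_j}(f_j)\quad\text{on }B_r.
\]
Hence $(0,\xi_0)\notin\WF_\M(u;X)$, which proves Theorem \ref{thm:micro}.
\end{proof}

\end{document}
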